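# A short proof of the Panaretos–Zemel consistency theorem for warped point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panaretos and Zemel proved that the amplitude and phase variation of randomly warped point processes on $[0,1]$ can be separated consistently. We give a short proof of their full theorem, including its almost sure assertions. The proof needs a scalar law of large numbers for the unwarped counts, one application of Hoeffding's inequality, and the continuity of composition and inversion of homeomorphisms. Their rate of convergence and central limit theorem follow with one further estimate.

## 1. Previous proofs and what is new

The theorem in question is Theorem 1 of Panaretos and Zemel [1]. Their proof treats the estimator of the structural mean as an $M$-estimator. It establishes uniform convergence of Fréchet functionals over Wasserstein space, then uses compactness and uniqueness of the minimiser.

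The theorem is extended to $\mathbb R^d$ in [2, Theorems 6 and 7, Corollary 4] and treated again in [3, 4]. To my knowledge, these later proofs keep the same strategy. The stability theorem for barycentres of Le Gouic and Loubes [5] is an alternative tool for the $M$-estimation step, but it contains a compactness argument of its own.

On the line, barycentres are obtained by averaging quantile functions. This is well known [6], and [1] uses it to compute the estimator and to derive rates for Poisson processes. Bigot, Gouet, Klein and López [7] use it to bound the risk for conditionally i.i.d. samples of prescribed sizes. Dupuy, Loubes and Maza [8] prove uniform strong consistency of averaged inverses for noiseless monotone curves on a grid. These results do not cover the model of Theorem 1, but they are the closest in spirit to our argument.

**What is new is the proof.** It rests on two observations.

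* The warp cancels pathwise: $(T_\#\Pi)[0,T(x)]=\Pi[0,x]$. So we never condition on it.
* At a fixed level, the estimated quantile of the structural mean is *itself* an average of i.i.d. variables in $[0,1]$, smoothing and empty processes included. It concentrates around its expectation, and convergence in probability for a *single* process identifies the limit of that expectation.

| Task | Proof in [1] | Here |
|---|---|---|
| Rule out empty processes in a whole row | Chernoff bound and Lévy–Khintchine representation (Lemmas 2, 3) | Not needed |
| Conditional mean measures | Superposition and conditional fourth moments | Scalar law for unwarped counts |
| Structural mean | Uniqueness of the Fréchet mean, four functionals, three uniform limits, an $\varepsilon$-net, subsequences of minimisers | Bounded convergence and one scalar Hoeffding bound |
| Warps and registration | Monotonicity and uniform continuity | The same idea, stated as continuity of group operations |

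We also avoid the comparison with the unobservable barycentre of the true conditional means, which [1] uses for rates. That route would need two strong laws, one for the warps and one for the averaged estimation errors.

Our proof does not use the hypothesis $\tau_n/\log n\to\infty$ of [1]. I claim no priority for this relaxation or for the $O(\sigma)$ smoothing bound below. As I recall, versions of both appear in [2–4]. No result of [1–8] is used in the proofs.

## 2. The theorem

### Notation and standard facts

All measures live on $[0,1]$. A probability measure $\mu$ has distribution function $F_\mu$ and quantile function $Q_\mu$. We write $d$ for the quadratic Wasserstein distance and $\|\cdot\|_p$ for the norm of $L^p[0,1]$.

Let $H$ be the set of increasing homeomorphisms of $[0,1]$, with the uniform metric. It is convex, and it is a group under composition. If $\mu$ is diffuse with full support, then $F_\mu\in H$, $Q_\mu=F_\mu^{-1}$, and $Q_{T_\#\mu}=T\circ Q_\mu$ for every $T\in H$.

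Beyond basic probability, we use three textbook facts.

* **(W1)** $d(\mu,\nu)=\|Q_\mu-Q_\nu\|_2$ [9, Theorem 2.18].
* **(W2)** On $[0,1]$, $d$ metrises weak convergence [9, Theorem 7.12]. So for diffuse $\mu$, we have $d(\mu_n,\mu)\to0$ if and only if $F_{\mu_n}\to F_\mu$ pointwise.
* **Hoeffding's inequality** [10]. The mean $\bar Y$ of $n$ independent $[0,1]$-valued variables satisfies $\mathbb P(|\bar Y-\mathbb E\bar Y|>\varepsilon)\le2e^{-2n\varepsilon^2}$.

### The model

Let $\lambda$ be a diffuse probability measure with support $[0,1]$. Put $F=F_\lambda$ and $Q=Q_\lambda$.

Let $\Pi$ be an infinitely divisible point process with mean measure $\lambda$. For each $n$, let $\Pi_{n1},\dots,\Pi_{nn}$ be i.i.d., with law the $\tau_n$-th convolution power of the law of $\Pi$. That is,

$$
\mathbb E\,e^{-\int f\,d\Pi_{ni}}=\Big(\mathbb E\,e^{-\int f\,d\Pi}\Big)^{\tau_n}\qquad\text{for all Borel } f\ge0. \tag{1}
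$$

Their mean measure is $\tau_n\lambda$. Different rows may depend on one another arbitrarily.

Equation (1) is what the infinite divisibility hypothesis means in [1]; see the proof of Lemma 3 there. Some such link between the laws of the rows is necessary. For example, $n$ times a Poisson process with mean $\lambda$ is infinitely divisible with mean $n\lambda$, but it has a single atom with probability $e^{-1}$ for every $n$.

Let $T,T_1,T_2,\dots$ be i.i.d. random homeomorphisms of $[0,1]$, independent of the point processes, and satisfying:

* **(B1)** $\mathbb E\,d^2(T_\#\lambda,\lambda)\le\mathbb E\,d^2(T_\#\lambda,\gamma)$ for every diffuse probability measure $\gamma$.
* **(B2)** Almost surely, $T$ minimises $\int|S(x)-x|^2\lambda(dx)$ among homeomorphisms $S$ with $S_\#\lambda=T_\#\lambda$.

We observe $\widetilde\Pi_{ni}=(T_i)_\#\Pi_{ni}$. Put $\Lambda_i=(T_i)_\#\lambda$ and $N_{ni}=\Pi_{ni}[0,1]$.

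### The estimators

These are the estimators of [1, Section 4]. Let $\psi$ be a smooth, symmetric, strictly positive probability density on $\mathbb R$ with variance $1$. Let $\xi$ have density $\psi$, and let $\psi_\sigma$ be the density of $\sigma\xi$. For $y\in[0,1]$, put $b_1=\mathbb P(\sigma\xi>1-y)$ and $b_2=\mathbb P(\sigma\xi<-y)$, and define

$$
k_{\sigma,y}(x)=\psi_\sigma(x-y)\big(1+2b_2\mathbf 1_{\{x>y\}}+2b_1\mathbf 1_{\{x<y\}}\big)+4b_1b_2 .
$$

This is a strictly positive probability density on $[0,1]$.

The estimator $\widehat\Lambda_{ni}$ has density $N_{ni}^{-1}\int k_{\sigma_n,y}(\cdot)\,\widetilde\Pi_{ni}(dy)$. If $N_{ni}=0$, it is Lebesgue measure. In both cases its quantile function $\widehat Q_{ni}$ belongs to $H$.

The estimator $\widehat\lambda_n$ minimises $\gamma\mapsto\sum_i d^2(\widehat\Lambda_{ni},\gamma)$. By (W1) and the convexity of $H$, its quantile function is

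$$
\widehat Q_n=\frac1n\sum_{i=1}^n\widehat Q_{ni}\in H .
$$

The estimated warps and the registered processes are

$$
\widehat T_{ni}=\widehat Q_{ni}\circ\widehat Q_n^{-1},\qquad
\widehat\Pi_{ni}=(\widehat T_{ni}^{-1})_\#\widetilde\Pi_{ni}.
$$

**Theorem 1.** *Suppose that $\tau_n\to\infty$ and $\sigma_n\to0$. Then, for every fixed $i$:*

1. *$d(\widehat\Lambda_{ni},\Lambda_i)\to0$ in probability.*
2. *$d(\widehat\lambda_n,\lambda)\to0$ almost surely.*
3. *$\|\widehat T_{ni}-T_i\|_\infty\to0$ and $\|\widehat T_{ni}^{-1}-T_i^{-1}\|_\infty\to0$ in probability.*
4. *$d(\widehat\Pi_{ni}/N_{ni},\Pi_{ni}/N_{ni})\to0$ in probability, where the distance is set to $1$ if $N_{ni}=0$.*

*Assertions 1, 3 and 4 hold almost surely if, in addition,*

$$
\sum_n\tau_n^{-2}<\infty\qquad\text{and}\qquad\mathbb E N_{11}^4<\infty. \tag{M}
$$

## 3. Three elementary lemmas

The first lemma is classical; part (a) is Pólya's argument. The other two unpack the hypotheses and the kernel. They replace Proposition 1 and Lemma 1 of [1].

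**Lemma 1.**

*(a) If nondecreasing maps $f_n:[0,1]\to[0,1]$ converge to $f\in H$ on a dense set, then they converge uniformly.*

*(b) Composition and inversion are continuous on $H$.*

*(c) If $F_{\mu_n},F_\mu\in H$, then $d(\mu_n,\mu)\to0$ if and only if $Q_{\mu_n}\to Q_\mu$ in $H$.*

*Proof.* (a) Choose finitely many points $x_j$ of the dense set whose images $f(x_j)$ cut $[0,1]$ into intervals of length at most $\varepsilon$. By monotonicity, $\|f_n-f\|_\infty\le\varepsilon+\max_j|f_n(x_j)-f(x_j)|$.

(b) Use the uniform continuity of $f$ and $f^{-1}$ in

$$
\|f_n\circ g_n-f\circ g\|_\infty\le\|f_n-f\|_\infty+\|f\circ g_n-f\circ g\|_\infty,
$$

$$
\|f_n^{-1}-f^{-1}\|_\infty=\|f^{-1}\circ f-f^{-1}\circ f_n\|_\infty .
$$

(c) "If" follows from (W1). "Only if" follows from (W2), (a) and (b). ∎

**Lemma 2.** *$T\in H$ almost surely, and $\mathbb ET(x)=x$ for all $x$.*

*Proof.* Let $t$ be a decreasing homeomorphism and let $X\sim\lambda$. The map $s=t\circ Q\circ(1-F)$ lies in $H$, and $s(X)$ has the same law as $t(X)$. Hence

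$$
\mathbb E|t(X)-X|^2-\mathbb E|s(X)-X|^2=2\operatorname{cov}(X,s(X))-2\operatorname{cov}(X,t(X))>0,
$$

because $s-t$ is strictly increasing. So (B2) forces $T\in H$.

The map $m(x)=\mathbb ET(x)$ then lies in $H$, its continuity following from bounded convergence. By (W1) and the bias–variance identity,

$$
\mathbb E\,d^2(T_\#\lambda,\lambda)-\mathbb E\,d^2(T_\#\lambda,m_\#\lambda)=\int(m(x)-x)^2\lambda(dx).
$$

By (B1), the integral vanishes. Since $m$ is continuous and $\lambda$ has full support, $m=\mathrm{id}$. ∎

**Lemma 3.** *If $N_{ni}>0$, then $d(\widehat\Lambda_{ni},\widetilde\Pi_{ni}/N_{ni})\le2\sigma_n$.*

*Proof.* By symmetry, $b_1,b_2\le\frac12$. One of $y$ and $1-y$ is at least $\frac12$, so symmetry and Chebyshev's inequality give $\min(b_1,b_2)\le2\sigma^2$. Thus $k_{\sigma,y}(x)\le2\psi_\sigma(x-y)+4\sigma^2$, and

$$
\int_0^1(x-y)^2k_{\sigma,y}(x)\,dx\le2\sigma^2+\tfrac43\sigma^2\le4\sigma^2 .
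$$

Now couple the two measures by spreading each atom $y$ according to $k_{\sigma_n,y}$. ∎

## 4. Proof of Theorem 1

Fix $i$.

**Step 1: the unwarped counts.** We claim that for every $x\in[0,1]$,

$$
\Pi_{ni}[0,x]/\tau_n\to F(x) \tag{2}
$$

in probability, and almost surely under (M).

Put $X_n=\Pi_{ni}[0,x]$ and $\varphi(s)=\mathbb Ee^{-s\Pi[0,x]}$. Then $\varphi(s)=1-sF(x)+o(s)$ as $s\downarrow0$. By (1),

$$
\mathbb Ee^{-sX_n/\tau_n}=\varphi(s/\tau_n)^{\tau_n}\to e^{-sF(x)}\qquad(s\ge0),
$$

which gives convergence in probability.

Under (M), the function $\tau_1\log\varphi$ has four finite right derivatives at $0$. So by (1), the first four cumulants of $X_n$ are $\tau_n\kappa_1,\dots,\tau_n\kappa_4$, with $\kappa_j$ finite and independent of $n$. Therefore

$$
\mathbb E\sum_{n\ge i}\big(X_n/\tau_n-F(x)\big)^4=\sum_{n\ge i}\big(\kappa_4\tau_n^{-3}+3\kappa_2^2\tau_n^{-2}\big)<\infty,
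$$

and the summands on the left tend to $0$ almost surely.

**Step 2: one process.** Fix an outcome, and a sequence of indices $n$ along which (2) holds for all rational $x\in[0,1]$. Taking $x=1$ gives $N_{ni}/\tau_n\to1$, so eventually $N_{ni}>0$. For rational $x$,

$$
\frac{\widetilde\Pi_{ni}[0,T_i(x)]}{N_{ni}}=\frac{\Pi_{ni}[0,x]}{N_{ni}}\longrightarrow F(x)=\Lambda_i[0,T_i(x)].
$$

The points $T_i(x)$ are dense, so $d(\widetilde\Pi_{ni}/N_{ni},\Lambda_i)\to0$ by Lemma 1(a) and (W2). Lemma 3 then gives $d(\widehat\Lambda_{ni},\Lambda_i)\to0$. By Lemma 1(c), this is equivalent to

$$
\widehat Q_{ni}\to T_i\circ Q\quad\text{in }H. \tag{3}
$$

Under (M), this argument applies to almost every outcome along the full sequence. Without (M), Step 1 and a diagonal argument show that every subsequence has a further subsequence along which it applies almost surely. So (3) holds in probability, and almost surely under (M). This proves assertion 1.

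**Step 3: the structural mean.** Fix $u\in[0,1]$. The variables $\widehat Q_{n1}(u),\dots,\widehat Q_{nn}(u)$ are i.i.d. and lie in $[0,1]$. By (3), bounded convergence and Lemma 2,

$$
\mathbb E\widehat Q_n(u)=\mathbb E\widehat Q_{n1}(u)\longrightarrow\mathbb ET_1(Q(u))=Q(u).
$$

By Hoeffding's inequality,

$$
\mathbb P\big(|\widehat Q_n(u)-\mathbb E\widehat Q_n(u)|>\varepsilon\big)\le2e^{-2n\varepsilon^2}.
$$

The Borel–Cantelli lemma now shows that, almost surely, $\widehat Q_n(u)\to Q(u)$ for all rational $u$. By Lemma 1(a),

$$
\widehat Q_n\to Q\quad\text{in }H,\text{ almost surely.} \tag{4}
$$

With (W1), this proves assertion 2.

**Step 4: warps and registration.** By (3), (4) and Lemma 1(b),

$$
\widehat T_{ni}=\widehat Q_{ni}\circ\widehat Q_n^{-1}\to T_i\circ Q\circ Q^{-1}=T_i
\qquad\text{and}\qquad
\widehat T_{ni}^{-1}\to T_i^{-1}.
$$

Both limits hold in $H$, in probability, and almost surely under (M). This is assertion 3.

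The map $\widehat T_{ni}^{-1}\circ T_i$ pushes $\Pi_{ni}$ forward to $\widehat\Pi_{ni}$. So when $N_{ni}>0$,

$$
d\big(\widehat\Pi_{ni}/N_{ni},\Pi_{ni}/N_{ni}\big)\le\|\widehat T_{ni}^{-1}\circ T_i-\mathrm{id}\|_\infty=\|\widehat T_{ni}^{-1}-T_i^{-1}\|_\infty .
$$

By (2) with $x=1$, the indicator $\mathbf 1_{\{N_{ni}=0\}}$ tends to $0$ in the required mode. Assertion 4 follows. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

**Other point processes.** Infinite divisibility was used only in Step 1. Independence was used only to make the pairs $(T_i,\Pi_{ni})$, $i\le n$, i.i.d. So assertions 1–4 hold for any such array that satisfies (2) in probability, even if each process depends on its own warp. Assertions 1, 3 and 4 hold almost surely whenever (2) does.

**Random bandwidths** (compare [1, Remark 1]). Let process $i$ use an arbitrary random bandwidth $\sigma_{ni}>0$, and put $\sigma_n^*=\max_{i\le n}\sigma_{ni}$. Lemma 3 is pathwise. Hence $\widehat Q_{ni}$ and $\widehat Q_n$ are within $2\sigma_n^*+2/n$, in $L^2$, of their versions with bandwidth $1/n$.

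If $\sigma_n^*\to0$ almost surely, then (3) and (4) persist by Lemma 1(c), and so does the whole theorem. If $\sigma_n^*\to0$ only in probability, all four assertions hold in probability.

**Rates and asymptotic normality.** The next statement contains Theorems 2 and 3 of [1]. It needs neither the Poisson assumption nor a fourth moment of the kernel. The decomposition (5) in its proof follows [1].

Allow random bandwidths, and put $\bar\sigma_n=n^{-1}\sum_i\sigma_{ni}$. Let $S_n=\widehat Q_n\circ F$ be the optimal map from $\lambda$ to $\widehat\lambda_n$.

**Theorem 2.** *Suppose that $v=\mathbb E\big(\Pi[0,1]^2\big)<\infty$. Then*

$$
d(\widehat\lambda_n,\lambda)\le O_{\mathbb P}(n^{-1/2})+O_{\mathbb P}(\tau_n^{-1/4})+2\bar\sigma_n .
$$

*Suppose also that $\tau_n/n^2\to\infty$, that $\bar\sigma_n=o_{\mathbb P}(n^{-1/2})$, and that $\lambda$ has a density bounded below by some $c>0$. Then $\sqrt n(S_n-\mathrm{id})$ converges in law in $L^2[0,1]$ to a centred, mean-square continuous Gaussian process with covariance $\operatorname{cov}(T(x),T(y))$.*

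*Proof.* Let $\nu_{ni}=\widetilde\Pi_{ni}/N_{ni}$, or Lebesgue measure if $N_{ni}=0$. Put $\Delta(x)=\Pi_{ni}[0,x]/\tau_n-F(x)$. By (1), $\mathbb E\Delta(x)^2\le v/\tau_n$. Moreover,

$$
|F_{\nu_{ni}}(t)-F_{\Lambda_i}(t)|\le|\Delta(1)|+|\Delta(T_i^{-1}(t))| .
$$

Indeed, if $N_{ni}>0$, replacing the denominator $N_{ni}$ by $\tau_n$ changes $F_{\nu_{ni}}(t)$ by at most $|\Delta(1)|$. If $N_{ni}=0$, then $|\Delta(1)|=1$.

For any two laws on $[0,1]$,

$$
d^2(\mu,\nu)\le\|Q_\mu-Q_\nu\|_1=\|F_\mu-F_\nu\|_1,
$$

since both $L^1$ norms are the area between the same two graphs. As $T_i$ and $\Delta$ are independent, we obtain $\mathbb E\,d^2(\nu_{ni},\Lambda_i)\le2\sqrt{v/\tau_n}$.

Put $\bar T_n=n^{-1}\sum_iT_i$. The triangle inequality, Lemma 3 and Markov's inequality give

$$
\|S_n-\bar T_n\|_{L^2(\lambda)}=\|\widehat Q_n-\bar T_n\circ Q\|_2\le\frac1n\sum_{i=1}^nd(\widehat\Lambda_{ni},\Lambda_i)\le2\bar\sigma_n+O_{\mathbb P}(\tau_n^{-1/4}). \tag{5}
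$$

By Lemma 2, $\mathbb E\|\bar T_n-\mathrm{id}\|_{L^2(\lambda)}^2\le1/n$. Since $d(\widehat\lambda_n,\lambda)=\|S_n-\mathrm{id}\|_{L^2(\lambda)}$, the rate follows.

Under the additional hypotheses, (5) and the bound $\|\cdot\|_2\le c^{-1/2}\|\cdot\|_{L^2(\lambda)}$ give $\sqrt n\|S_n-\bar T_n\|_2\to0$ in probability. It remains to apply to $\sqrt n(\bar T_n-\mathrm{id})$ the central limit theorem for i.i.d. centred, square-integrable elements of a separable Hilbert space. The covariance kernel is continuous by bounded convergence, so the limit is mean-square continuous. ∎
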